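\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\dbC}{\mathbb{C}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbN}{\mathbb{N}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbR}{\mathbb{R}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\grp}{\mathfrak{p}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\sig}{\sigma}
\newcommand{\sq}{\sqsubseteq}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{Spaces of orderings and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a formally real field which is finitely generated over $\dbR$.
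We prove that the space of orderings of $F$, considered as a reduced special group, has a decidable elementary theory
if and only if $F$ has transcendence degree at most $1$.
In all other cases it interprets the arithmetic of the natural numbers.
In particular, the elementary theories of spaces of orderings and of special groups are undecidable.
By contrast, the theory of the special groups of fields with finitely many square classes is decidable.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a field of characteristic $\neq2$.
The isometry of quadratic forms over $F$ is governed by a simple first-order structure $\Sq(F)$.
It consists of the group $F^\times/(F^\times)^2$, the element $-1$,
and the relation $a\sq b$, meaning that the form $\langle1,a\rangle$ represents $b$.
In terms of mod $2$ Galois cohomology, this relation says that $(-a)\cup(b)=0$.
When $F$ is formally real there is also a reduced structure $G(F)$.
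Its elements are the classes of $F^\times$ modulo sums of squares, and $a\sq b$ means that $b$ is positive in every ordering in which $a$ is positive.

These structures are the models for the \textsl{special groups} and the \textsl{reduced special groups} of Dickmann and Miraglia \cite{DM}.
Both classes are finitely axiomatized, and the second is equivalent to Marshall's class of \textsl{spaces of orderings} \cite{Ma96}.
In this paper we solve the decision problem for these theories which, to our knowledge, has remained open.

\begin{thmA}
The elementary theory of spaces of orderings is undecidable.
So are the theory of spaces of orderings of stability index $\leq2$, the theory of special groups,
and the theories of the classes of all structures $G(F)$ and of all structures $\Sq(F)$.
\end{thmA}

The bound on the stability index is optimal.
Indeed, the reduced special groups of stability index $\leq1$ are the Boolean algebras \cite{DM}, whose theory is decidable \cite{Ta}.
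Theorem A follows from a stronger fact about the spaces which occur in real algebraic geometry:

\begin{thmB}
Let $F$ be a formally real field, finitely generated of transcendence degree $n$ over $\dbR$.
If $n\leq1$, then the theory of $G(F)$ is decidable.
If $n\geq2$, then $(\dbN,+,\cdot)$ is interpretable with parameters both in $G(F)$ and in $\Sq(F)$,
and every theory which has one of these two structures as a model is undecidable.
\end{thmB}

Theorems A and B are proved in \S\ref{section on arithmetic}.
Note that the addition of $F$ is not part of the language, and that $G(F)$ records only the signs of rational functions.
In the opposite direction, in \S\ref{section on finite} we deduce from Pstr\k{a}gowski's recent proof of the Elementary Type Conjecture \cite{Ps}:

\begin{thmC}
There is an algorithm which decides whether a given sentence holds in $\Sq(F)$ for every field $F$ of characteristic $\neq2$
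with finitely many square classes.
\end{thmC}

Much of the earlier work on the model theory of spaces of orderings is concerned with reducing questions to finite spaces.
Marshall \cite{Ma02} asked whether a positive primitive formula holds in a space once it holds in all its finite subspaces.
Dickmann, Marshall and Miraglia \cite{DMM} proved this for $\dbQ(x)$; see also G\l adki and Jacob \cite{GJ}.
G\l adki and Marshall found counterexamples for rational conics \cite{GM07} and for $\dbR(x,y)$ \cite{GM08}.
The latter paper is the closest to ours, and it also works with products of value sets of binary forms.
These counterexamples rule out one particular reduction to finite spaces.
Theorem A shows that for arbitrary sentences there can be no effective reduction of any kind (Remark \ref{no reduction}).

Our approach is based on a duality between products of two value sets and characters arising from four-element fans
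(\S\ref{section on separation}).
It rests on the representation theorem of Becker and Br\"ocker \cite{BB} and on Br\"ocker's trivialization of fans,
which we use in the manner customary in real geometry \cite{ABR}.
In \S\ref{section on residues} we show that passing to the residue field of a real prime divisor is, locally, a definable operation.
Here the divisor is distinguished from its subvarieties by means of the Br\"ocker--Scheiderer theorem.
This is analogous to the detection of dimension by Pfister forms in the language of rings, due to Pop \cite{Po}.
We thereby reduce to surfaces.
In \S\ref{section on partitions} we use the curves crossing a fixed arc on a surface to quantify over finite partitions of the arc.
The last step, from partitions to arithmetic, is in the spirit of the classical codings of Grzegorczyk \cite{Gr} and Rubin \cite{Ru}.

\section{Preliminaries}
\subsection*{A) Special groups}
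We use the language $\{\cdot,1,-1,\sq\}$.
It is equivalent to that of \cite{DM}, since $\langle a,b\rangle$ and $\langle c,d\rangle$ are isometric if and only if $ab=cd$ and $ab\sq ac$.
``Definable'' and ``interpretable'' always allow parameters.

We view an ordering $\sig$ of a field $F$ as a character $\sig\colon F^\times\to\{\pm1\}$.
Suppose that $a\in F^\times$ is positive in some ordering, and let $X$ be the set of all orderings $\sig$ with $\sig(a)=1$.
Let $G=G(F,a)$ be the group of all functions $X\to\{\pm1\}$, $\sig\mapsto\sig(f)$, where $f\in F^\times$.
We use the same letter for $f$ and for its class in $G$.
Set
\[
H(f_1,\ldots,f_r)=\{\sig\in X\ |\ \sig(f_1)=\cdots=\sig(f_r)=1\}.
\]
These sets are a basis of the topology on $X$.
We define $f\sq g$ to mean $H(f)\subseteq H(g)$.
Thus $G(F)=G(F,1)$.

\subsection*{B) Fans}
In this paper a \textbf{fan} is a set of four distinct orderings whose product is the trivial character.
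A valuation is \textbf{compatible} with an ordering if its ring is convex.
The ordering then induces an ordering of the residue field.
We need three classical facts.

\begin{thm}
\label{facts on fans}
\begin{enumerate}
\item[(i)]
{\rm(Representation; \cite{BB}, \cite[\S7]{La83}, \cite[\S3.2]{Ma96}.)}
Let $Y=H(f_1,\ldots,f_r)$.
A continuous map $Y\to\{\pm1\}$ is the restriction of an element of $G$ if and only if the product of its values on every fan in $Y$ is $1$.
\item[(ii)]
{\rm(Trivialization; \cite[Th.\ 5.13]{La83}.)}
For every fan there is a valuation, compatible with all four of its members, on whose residue field they induce at most two orderings.
\item[(iii)]
{\rm(Baer--Krull; \cite[\S3]{La83}.)}
Let $v$ be a valuation whose value group is free abelian with basis $v(\pi_1),\ldots,v(\pi_r)$.
Given an ordering of the residue field and signs for $\pi_1,\ldots,\pi_r$,
there is a unique ordering compatible with $v$ which induces these data.
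\end{enumerate}
\end{thm}

\subsection*{C) Real varieties}
From here until the end of \S\ref{section on arithmetic}, $F$ is the function field of a smooth irreducible affine $\dbR$-variety
$V\subseteq\mathbb{A}^m$ of dimension $n$, with coordinate ring $A$.
We fix $a$ as above, which we may take in $A$, and write $G=G(F,a)$.
For a prime ideal $\grp$ of $A$, let $V(\grp)$ be its set of real zeros and $\kappa(\grp)$ the fraction field of $A/\grp$.

\begin{thm}
\label{facts on varieties}
\begin{enumerate}
\item[(i)]
{\rm(Artin--Lang; \cite[\S4.1]{BCR}.)}
Given an ordering of $\kappa(\grp)$ and $f_1,\ldots,f_r\in A$,
there is a point of $V(\grp)$ at which each $f_i$ has the same sign $(+$, $-$ or $0)$ as its image in $\kappa(\grp)$.
\item[(ii)]
{\rm(\L ojasiewicz; \cite[Cor.\ 2.6.7]{BCR}.)}
Let $f,g$ be continuous semialgebraic functions on a compact semialgebraic set, and suppose that $g$ vanishes wherever $f$ does.
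Then $|g|^N\leq c|f|$ for some integer $N\geq1$ and some $c>0$.
\item[(iii)]
{\rm(Br\"ocker--Scheiderer; \cite[Th.\ 6.5.1]{BCR}.)}
Let $Z$ be a real algebraic set of dimension $\leq d$, where $d\geq1$.
Every subset of $Z$ defined by finitely many simultaneous strict polynomial inequalities can be defined by $d$ such inequalities.
\end{enumerate}
\end{thm}

An ordering $\sig$ of $F$ has \textbf{center} $c(\sig)=P\in V(\dbR)$ if every $f\in A$ with $f(P)>0$ is positive in $\sig$.
Thus $\sig$ has a center precisely when every element of $A$ is bounded in $\sig$ by an integer.
A \textbf{ball function} at $P$ is an element $b=\epsilon^2-\sum_{i=1}^m(X_i-P_i)^2$ of $A$, with $\epsilon>0$.
Its \textbf{ball} is the compact set $\{b\geq0\}\subseteq V(\dbR)$.
Every ordering in which $b$ is positive has a center in this ball.
Hence, if $f_1,\ldots,f_r\in A$ are positive at $P$, then $b\sq f_1,\ldots,b\sq f_r$ for all small $\epsilon$.

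Let $P$ be a regular real point of an irreducible subvariety $Z$ of $V$, and let $t_1,\ldots,t_d$ be local parameters of $Z$ at $P$.
They define a valuation of $\dbR(Z)$ with residue field $\dbR$ and with value group $\dbZ^d$, ordered lexicographically.
The $t_i$ are mapped to the standard basis.
By Theorem \ref{facts on fans}(iii), this valuation is compatible with exactly $2^d$ orderings of $\dbR(Z)$,
one for each choice of signs of the $t_i$.
All of them have center $P$.
On this set of orderings, every element of $\dbR(Z)^\times$ has the sign of some $\pm t_1^{\epsilon_1}\cdots t_d^{\epsilon_d}$.

\section{Separation}
\label{section on separation}
For $w,w'\in G$ we define subgroups of $G$ by
\[
D(w)=\{g\in G\ |\ w\sq g\},\qquad S(w,w')=D(w)D(w').
\]
The relation $g\in S(w,w')$ is clearly definable.

\begin{lem}
\label{separation}
Suppose that $H(w)\cap H(w')=\emptyset$.
The following conditions on $g\in G$ are equivalent:
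\begin{enumerate}
\item[(a)]
$g\notin S(w,w')$;
\item[(b)]
there is a fan $\{\sig,\sig',\tau,\tau'\}$ with $\sig,\sig'\in H(w)$, $\tau,\tau'\in H(w')$, and $\sig(g)\neq\sig'(g)$.
\end{enumerate}
\end{lem}
\begin{proof}
(b)$\Rightarrow$(a):\quad
The character $\sig\sig'=\tau\tau'$ is trivial on $D(w)$ and on $D(w')$, but not on $g$.

\medskip

(a)$\Rightarrow$(b):\quad
By the disjointness, $H(w)\cup H(w')=H(-ww')$.
Let $\varphi$ be the function on this set which equals $1$ on $H(w)$ and $g$ on $H(w')$.
A fan in $H(-ww')$ has an even number of members in $H(w)$.
If this number is $0$ or $4$, then the product of the values of $\varphi$ on the fan is $1$.
If (b) fails, then the same holds when it is $2$.
In that case Theorem \ref{facts on fans}(i) gives $h\in G$ which restricts to $\varphi$.
Then $h\in D(w)$ and $gh\in D(w')$, contrary to (a).
\end{proof}

For a prime divisor $C$ of $V$, let $v_C$ be its valuation, and consider the character $\xi_C=(-1)^{v_C}$ of $F^\times$.

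\begin{lem}
\label{divisors}
Let $P$ be a regular real point of the prime divisor $C$, with $a(P)>0$.
Then $\xi_C$ induces a character of $G$.
It is trivial on $-1$, and on $D(w)$ for every $w\in A$ with $w(P)>0$.
\end{lem}
\begin{proof}
Take an ordering of $\dbR(C)$ with center $P$.
Its two Baer--Krull liftings $\sig,\sig'$ have center $P$, and therefore belong to $H(w)\subseteq X$.
They satisfy $\sig\sig'=\xi_C$.
\end{proof}

\begin{lem}
\label{support}
Consider a fan whose members have centers, which are not all equal.
Then it can be written as $\{\sig,\sig',\tau,\tau'\}$ with
\[
c(\sig)=c(\sig')\neq c(\tau)=c(\tau').
\]
Furthermore, there are a prime ideal $\grp\neq0$ of $A$ with $c(\sig),c(\tau)\in V(\grp)$,
and orderings $\bar\sig,\bar\tau$ of $\kappa(\grp)$, such that
\begin{equation}
\label{signs}
\sig(f)=\sig'(f)=\bar\sig(f),\qquad\tau(f)=\tau'(f)=\bar\tau(f)\qquad(f\in A\setminus\grp).
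\end{equation}
If $n=2$, then $\grp$ is the ideal of a prime divisor $C$, and $\sig\sig'=\xi_C$.
\end{lem}
\begin{proof}
Take a valuation as in Theorem \ref{facts on fans}(ii).
By convexity, its ring contains $A$.
Let $\grp$ be the intersection of its maximal ideal with $A$.
The elements of $\grp$ are infinitesimal in all four orderings, so they vanish at the centers.
The elements of $A\setminus\grp$ are units, so their signs are determined by the residue orderings.

Given two distinct centers, choose $f\in A$ which is positive at one and negative at the other.
Then $f\notin\grp$.
Hence members of the fan with distinct centers induce distinct residue orderings.
It follows that there are exactly two centers, and that members with the same center induce the same residue ordering.
The product of the four signs of $f$ is $1$, so each center occurs twice.
This gives (\ref{signs}), and $\grp\neq0$ because $\sig\neq\sig'$.

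Finally, $\grp$ is not maximal, since $V(\grp)$ contains two points.
If $n=2$, then $A_\grp$ is therefore a discrete valuation ring.
The character $\sig\sig'$ is nontrivial, and by (\ref{signs}) it is trivial on $A_\grp^\times$.
Hence it equals $\xi_C$.
\end{proof}

We choose such a prime $\grp$ for each fan as in Lemma \ref{support}, and call it the \textbf{support} of the fan.

\section{Residues}
\label{section on residues}
Assume that $n\geq2$.
By Theorem \ref{facts on varieties}(i), there is a point $O\in V(\dbR)$ with $a(O)>0$.
Choose local parameters $x_1,\ldots,x_{n-1},y\in A$ at $O$.
After rescaling, they map a neighborhood $\Omega$ of $O$ in $V(\dbR)$, on which $a>0$, diffeomorphically onto $(-1,1)^n$.
We identify $\Omega$ with this cube.

\begin{rem}
\label{connected}
\rm
Suppose that $f\in A$ has a nonempty connected zero set in $\Omega$, along which $df\neq0$.
At each point of this set, $f$ generates a prime ideal of the local ring,
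so exactly one component of the divisor of $f$ passes through the point.
By the connectedness, this is always the same prime divisor $C$.
Thus $v_C(f)=1$, all points of $C\cap\Omega$ are regular on $C$,
and $v_{C'}(f)=0$ for every other prime divisor $C'$ which meets $\Omega$.
\end{rem}

Let $L$ be the prime divisor obtained in this way from $y$, and let $\grp_L$ be its ideal.
Set
\[
O'=(\tfrac12,\ldots,\tfrac12,0),\qquad t_i=x_i-\tfrac12,\qquad T=(t_1\cdots t_{n-1})^2.
\]
Choose ball functions $u$ at $O$ and $e$ at $O'$ whose balls $U,E$ are disjoint and contained in $\Omega$,
and such that $T$ has no zero on $U$.
When $n=2$ we also require that $I=L\cap\{u>0\}$ be an interval.
This holds for every small radius, since the squared distance from $O$ is a strictly convex function of $x_1$ on $L$ near $O$.

Let $G_0$ be the kernel of $\xi_L$ on $G$.
Every $h\in G_0$ has a representative in $A\setminus\grp_L$.
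Its residue $\bar h\in G(\dbR(L),\bar a)$ is well defined, by Theorem \ref{facts on fans}(iii).
We call a tuple $h=(h_1,\ldots,h_r)$ in $G$ \textbf{thick} if all the $h_i$ belong to $G_0$
and $\bar a,\bar h_1,\ldots,\bar h_r$ are simultaneously positive in some ordering of $\dbR(L)$.

This section is devoted to the following result.

\begin{thm}
\label{residue theorem}
For every $r$, the set of all $h\in G^r$ such that $(u,h)$ is thick is definable in $G$.
Consequently, $G_0$ is definable, and the residue map gives an interpretation of $G(\dbR(L),\bar u)$ in $G$.
\end{thm}

A \textbf{link} will be a fan $\{\sig,\sig',\tau,\tau'\}$ with $\sig,\sig'\in H(u)$, $\tau,\tau'\in H(e)$, and $\sig(y)\neq\sig'(y)$.
Then also $\tau(y)\neq\tau'(y)$.
As $U\cap E=\emptyset$, Lemma \ref{support} applies to a link with this labelling.
Its support $\grp$ contains $y$, by (\ref{signs}), and $V(\grp)$ meets $U$.
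Therefore
\begin{equation}
\label{support of link}
\grp_L\subseteq\grp,\qquad T\notin\grp.
\end{equation}
For possibly empty tuples $h,k$ in $G$, let $\Link(h;k)$ be the formula
\[
\exists w,w'\Bigl(w\sq u\wedge\bigwedge_iw\sq h_i\ \wedge\ w'\sq e\wedge\bigwedge_jw'\sq k_j\ \wedge\ y\notin S(w,w')\Bigr).
\]

\begin{lem}
\label{links}
\begin{enumerate}
\item[(a)]
If $(u,h)$ and $(e,k)$ are thick, then $\Link(h;k)$ holds.
\item[(b)]
If $\Link(h;k)$ holds, then there is a link with $\sig,\sig'\in H(h)$ and $\tau,\tau'\in H(k)$.
\item[(c)]
If $(u,h)$ is not thick, then some $z\in A\setminus\grp_L$ lies in the support of every link with $\sig,\sig'\in H(h)$.
The same holds for $(e,k)$ and the links with $\tau,\tau'\in H(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a)\quad
Take representatives in $A\setminus\grp_L$.
Theorem \ref{facts on varieties}(i) gives real points $P,Q$ of $L$ such that $u$ and the $h_i$ are positive at $P$,
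and $e$ and the $k_j$ are positive at $Q$.
These points lie in $\Omega$, so they are regular on $L$.
Take for $w,w'$ ball functions of small radius at $P,Q$.
By Lemma \ref{divisors}, $\xi_L$ is trivial on $S(w,w')$, whereas $\xi_L(y)=-1$.

\medskip

(b)\quad
This follows from Lemma \ref{separation}.

\medskip

(c)\quad
Represent $h_i$ by $y^{\epsilon_i}h_i'$, with $\epsilon_i\in\{0,1\}$ and $h_i'\in A\setminus\grp_L$.
Let $z=u\prod_ih_i'$.
Suppose that a link with $\sig,\sig'\in H(h)$ has a support $\grp$ which does not contain $z$.
Since $\sig(y)\neq\sig'(y)$, (\ref{signs}) implies that all the $\epsilon_i$ are $0$, and that $u$ and the $h_i'$ are positive in $\bar\sig$.
By Theorem \ref{facts on varieties}(i), they are positive at some point of $V(\grp)$.
By (\ref{support of link}), this point is in $L\cap\Omega$, so it is the center of an ordering of $\dbR(L)$.
Thus $(u,h)$ is thick, a contradiction.
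The proof for $(e,k)$ is the same.
\end{proof}

When $n\geq3$, the support of a link can be larger than $\grp_L$.
We eliminate such links by counting inequalities.
For $n\geq3$, call $k\in G$ \textbf{small} if there is a tuple $g=(g_1,\ldots,g_{n-2})$ in $G$ such that:
\begin{enumerate}
\item[(S1)]
$H(e,t_1,\ldots,t_{n-1},-g_j)=\emptyset$ for $1\leq j\leq n-2$;
\item[(S2)]
$\Link(\,;k,g,-t_i)$ fails for $1\leq i\leq n-1$.
\end{enumerate}
This is a definable property of $k$.
Indeed, Theorem \ref{facts on varieties}(i) and the use of ball functions show that
$H(f_1,\ldots,f_r)\neq\emptyset$ if and only if some $w\neq-1$ in $G$ satisfies $w\sq f_i$ for all $i$.

\begin{prop}
\label{thin is small}
Let $n\geq3$ and $k\in G$.
If $(e,k)$ is not thick, then $k$ is small.
\end{prop}
\begin{proof}
Take $z$ as in Lemma \ref{links}(c), and let $Z$ be the set of real points of $L$ at which $z$ vanishes.
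Then $\dim Z\leq n-2$.
Theorem \ref{facts on varieties}(iii) gives $f_1,\ldots,f_{n-2}\in A$ with
\begin{equation}
\label{fewer inequalities}
Z\cap\{t_1>0,\ldots,t_{n-1}>0\}=Z\cap\{f_1>0,\ldots,f_{n-2}>0\}.
\end{equation}
We modify each $f_j$ in two steps.
Let $K=E\cap\{t_1\geq0,\ldots,t_{n-1}\geq0\}$.

On $K\cap Z$, the function $T$ vanishes wherever $\max(f_j,0)$ does.
By Theorem \ref{facts on varieties}(ii), $T^N\leq c\max(f_j,0)$ there for some $N,c$.
Set $f_j'=2cf_j-T^N$.
At the points where $T\neq0$, the function $f_j'$ is positive on $K\cap Z$, and is negative wherever $f_j\leq0$.

Next let $s\in A$ be a sum of squares whose real zero set is $Z$.
On $K\cap\{f_j'\leq0\}$, the function $T$ vanishes wherever $s$ does.
Hence $T^M\leq c's$ there for some $M,c'$.
Choose $c''>c'\max_K|f_j'|$, and set
\[
g_j=T^Mf_j'+c''s.
\]
Then $g_j>0$ on $K\cap\{T\neq0\}$.
In particular $g_j\neq0$, and (S1) holds by Theorem \ref{facts on varieties}(i).

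Suppose that (S2) fails for some $i$.
By Lemma \ref{links}(b), there is a link with $\tau,\tau'\in H(k,g,-t_i)$.
Its support $\grp$ contains $z$, so $V(\grp)\subseteq Z$ by (\ref{support of link}).
In the ordering $\bar\tau$ of $\kappa(\grp)$ we have $T\neq0$, $t_i<0$, and $g_j\geq0$ for all $j$.
Hence the same conditions hold at some point $P\in Z$.
By (\ref{fewer inequalities}), $f_j(P)\leq0$ for some $j$.
But then $g_j(P)=T(P)^Mf_j'(P)<0$, a contradiction.
\end{proof}

\begin{prop}
\label{not small}
Let $n\geq3$ and $z\in A\setminus\grp_L$.
Then $k=z^2-T^N$ is not small for large $N$.
\end{prop}
\begin{proof}
The elements $t_1,\ldots,t_{n-1}$ are local parameters of $L$ at $O'$.
Let $\nu$ be the corresponding lexicographic valuation of $\dbR(L)$, and $\Psi$ the set of its $2^{n-1}$ compatible orderings.
The leading coordinate of $\nu(\bar T)$ is positive, so $\nu(\bar T^N)>\nu(\bar z^2)$ for large $N$.
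Then $\bar k$ is positive throughout $\Psi$, and so are $\bar a$ and $\bar e$.

Suppose that $g$ satisfies (S1).
Let $\psi_0\in\Psi$ be the ordering in which all the $t_i$ are positive.
Each $g_j$ is positive in both liftings of $\psi_0$ to $F$.
Hence $g_j\in G_0$, and on $\Psi$ the residue $\bar g_j$ has the sign of a monomial in the $t_i$ with coefficient $+1$.
The positivity of $\bar g_1,\ldots,\bar g_{n-2}$ in an ordering from $\Psi$ is thus a system of $n-2$
homogeneous linear equations over $\dbF_2$ in the $n-1$ signs of the $t_i$.
It has a solution other than $\psi_0$.
Consequently $(e,k,g,-t_i)$ is thick for some $i$.
Since $(u)$ is thick, Lemma \ref{links}(a) shows that (S2) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residue theorem}]
When $n=2$, every link has support $\grp_L$, by Lemma \ref{support} and (\ref{support of link}).
Lemma \ref{links} then shows that $(u,h)$ is thick if and only if $\Link(h;\,)$ holds.

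When $n\geq3$, we claim that $(u,h)$ is thick if and only if $\Link(h;k)$ holds for every $k\in G$ which is not small.
The ``only if'' part follows from Proposition \ref{thin is small} and Lemma \ref{links}(a).
Conversely, suppose that $(u,h)$ is not thick.
Take $z$ as in Lemma \ref{links}(c), and take $k=z^2-T^N$ as in Proposition \ref{not small}.
If a link with support $\grp$ has $\sig,\sig'\in H(h)$, then $k\equiv-T^N\pmod\grp$.
As $T$ is a square and $T\notin\grp$, we get $\tau(k)=-1$.
By Lemma \ref{links}(b), $\Link(h;k)$ fails.
This proves the claim.

Now an element $h$ of $G$ lies in $G_0$ if and only if $(u,h)$ or $(u,-h)$ is thick.
Since $\bar a$ is positive in every ordering in which $\bar u$ is, there is a residue homomorphism $G_0\to G(\dbR(L),\bar u)$,
and it is surjective.
For $h,h'\in G_0$, one has $\bar h\sq\bar h'$ in $G(\dbR(L),\bar u)$ if and only if $(u,h,-h')$ is not thick.
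Equality of residues is expressed by two such relations.
\end{proof}

\section{Finite partitions}
\label{section on partitions}
In this section $n=2$, and we write $x=x_1$.
Let $\calB$ be the Boolean algebra of all finite unions of subintervals of $I$, modulo finite sets.
For $h\in G_0$, let $[h]\in\calB$ be the set where $\bar h$ is negative.
Then $[hh']$ is the symmetric difference of $[h]$ and $[h']$, and $[-1]=I$.
Every element of $\calB$ equals $[h]$ for some polynomial $h$ in $x$.
Thus $\calB$ is just $G(\dbR(L),\bar u)$, with $\sq$ corresponding to reverse inclusion.
By Theorem \ref{residue theorem}, the map $h\mapsto[h]$ interprets $\calB$ in $G$.

A \textbf{test pair} is a pair $(w,w')$ in $G$ with
\[
w\sq u,\qquad w\sq y,\qquad w'\sq u,\qquad w'\sq-y.
\]
For such a pair one has $H(w)\cap H(w')=\emptyset$ and $-1=y\cdot(-y)\in S(w,w')$.
For $p\in G$ we define
\[
\Delta(p)=G_0\cap\bigcap\bigl\{S(w,w')\ \bigm|\ (w,w')\text{ a test pair},\ p\in S(w,w')\bigr\}
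\]
and $\calB(p)=\{[h]\ |\ h\in\Delta(p)\}$.
These are groups, they are definable uniformly in $p$, and $-1\in\Delta(p)$.

\begin{thm}
\label{partition theorem}
\begin{enumerate}
\item[(a)]
$\calB(p)$ is finite for every $p\in G$.
\item[(b)]
Let $J_1,\ldots,J_r$, $r\geq0$, be pairwise disjoint subsets of $I$, each a nonempty finite union of compact intervals of positive length.
Then for some $p\in G$, the set $\calB(p)$ is the subalgebra of $\calB$ generated by $J_1,\ldots,J_r$.
\end{enumerate}
\end{thm}

We say that a prime divisor is \textbf{crossing} if it has infinitely many real points in each of the sets
$\{u>0,y>0\}$ and $\{u>0,y<0\}$.
In particular, it is different from $L$.

\begin{lem}
\label{crossing one}
Let $C$ be a crossing divisor with $\xi_C(p)=1$.
Then $\xi_C$ is trivial on $\Delta(p)$.
\end{lem}
\begin{proof}
Represent $p$ by an element of $A$ which does not vanish identically on $C$.
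Choose regular real points $P\in\{u>0,y>0\}$ and $Q\in\{u>0,y<0\}$ of $C$, with $p(P)\neq0$.
Ball functions $w,w'$ of small radius at $P,Q$ form a test pair, and one of $\pm p$ lies in $D(w)$.
Hence $p\in S(w,w')$, so $\Delta(p)\subseteq S(w,w')$.
Now use Lemma \ref{divisors}.
\end{proof}

\begin{lem}
\label{crossing two}
Let $h\in G_0$, and suppose that $\bar h$ changes sign at $P\in I$.
Then there is a crossing divisor $C$ through $P$ with $\xi_C(h)=-1$.
\end{lem}
\begin{proof}
Represent $h$ by an element of $A\setminus\grp_L$, and factor it in the local ring of $V$ at $P$.
Some prime factor $f$ of odd multiplicity changes sign along $I$ at $P$.
It is a local equation of a prime divisor $C$ with $\xi_C(h)=-1$.
Take a small square around $P$, contained in $\{u>0\}$, on which $f$ is regular and vanishes only on $C$.
In this square choose points $(\alpha,0)$ and $(\beta,0)$ at which $f$ has opposite signs.
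For every $\eta$ close to $0$, it also has opposite signs at $(\alpha,\eta)$ and $(\beta,\eta)$.
Hence $C$ has a point in the square with $y=\eta$, so $C$ is crossing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partition theorem}]
(a)\quad
There are only finitely many crossing divisors $C$ with $\xi_C(p)=-1$, and they meet $I$ in a finite set.
By Lemmas \ref{crossing one} and \ref{crossing two}, the residue of an element of $\Delta(p)$ can change sign only in this set.

\medskip

(b)\quad
Let $q_i\in\dbR[x]$ be a positive multiple of $\prod(x-\alpha)(x-\beta)$, where $[\alpha,\beta]$ ranges over the components of $J_i$.
We take it so that $|q_i|<1$ on $[-1,1]$.
Set
\[
f_i=y+q_i(x),\qquad p=f_1\cdots f_r.
\]
Then $f_i\in G_0$ and $[f_i]=J_i$.
The zero set of $f_i$ in $\Omega$ is the graph of $-q_i$.
Let $C_i$ be the prime divisor associated with it by Remark \ref{connected}.
The graphs are distinct, and therefore so are the $C_i$.

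Let $h\in\Delta(p)$, and multiply $h$ by all the $f_i$ with $\xi_{C_i}(h)=-1$.
By Lemma \ref{crossing one} and Remark \ref{connected}, the product $h'$ satisfies $\xi_C(h')=1$ for every crossing divisor $C$.
Since $I$ is an interval, Lemma \ref{crossing two} shows that $[h']$ is $\emptyset$ or $I$.
Thus $\calB(p)$ is contained in the group generated by $I,J_1,\ldots,J_r$.
As the $J_i$ are disjoint, this group is the subalgebra which they generate.

It remains to show that $f_i\in\Delta(p)$.
Let $(w,w')$ be a test pair with $f_i\notin S(w,w')$.
Lemma \ref{separation} gives a fan with $\sig,\sig'\in H(w)$, $\tau,\tau'\in H(w')$, and $\sig(f_i)\neq\sig'(f_i)$.
Its four centers lie in $U$.
We claim that $\sig(f_j)=\sig'(f_j)$ for every $j\neq i$.
There are three cases.

\medskip

\textsl{Case 1: All four centers are equal to a point $P$.}\quad
Both $y$ and $f_i$ take both signs on the fan, so they vanish at $P$.
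Hence $P$ is an endpoint of $J_i$.
Therefore $f_j(P)\neq0$ for $j\neq i$, and the claim follows.

\medskip

\textsl{Case 2: $c(\sig)=c(\sig')$, but not all centers are equal.}\quad
By Lemma \ref{support}, $\sig\sig'=\xi_C$ for a prime divisor $C$ which meets $\Omega$.
As $\xi_C(f_i)=-1$, we have $C=C_i$.
Hence $\xi_C(f_j)=1$ for $j\neq i$.

\medskip

\textsl{Case 3: $c(\sig)\neq c(\sig')$.}\quad
We show that this is impossible.
By Lemma \ref{support}, we may assume that $c(\sig)=c(\tau)$ and that $\sig\tau=\xi_C$ for a prime divisor $C$ which meets $\Omega$.
Since $\sig(y)=1$ and $\tau(y)=-1$, we have $C=L$.
Since $\sig(w)=1$ and $\tau(w)=-1$, it follows that $\xi_L(w)=-1$.
On the other hand, $H(w)\subseteq H(u)$ is disjoint from $H(e)$, so $-w\in D(e)$.
Lemma \ref{divisors}, applied at $O'$, gives $\xi_L(w)=1$, a contradiction.

\medskip

The claim implies that $\sig(p)\neq\sig'(p)$.
By Lemma \ref{separation}, $p\notin S(w,w')$, as required.
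\end{proof}

\section{Arithmetic}
\label{section on arithmetic}
\begin{thm}
\label{interpretation}
If $n\geq2$, then $(\dbN,+,\cdot)$ is interpretable in $G(F,a)$.
\end{thm}
\begin{proof}
The field $\dbR(L)$ has transcendence degree $n-1$ over $\dbR$, and $\bar u$ is positive in one of its orderings.
By Theorem \ref{residue theorem} and induction, we may therefore assume that $n=2$.

Call $p\in G$ a \textsl{partition} if $\calB(p)$ is a subalgebra of $\calB$.
This is a definable condition.
The set $\At(p)$ of atoms of $\calB(p)$ is then uniformly definable, and is finite by Theorem \ref{partition theorem}(a).
Let $|p|$ be its cardinality.
The subalgebra in Theorem \ref{partition theorem}(b) has $r+1$ atoms, so $|p|$ takes all positive integer values.

Let $p_1,\ldots,p_k$ be partitions.
A further partition $q$ and elements $B_1,\ldots,B_k$ of $\calB$ \textsl{code} the set of all
$(A_1,\ldots,A_k)\in\prod_j\At(p_j)$ such that
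\[
\exists J\in\At(q)\ \bigwedge_{j=1}^k\ J\cap B_j\cap A_j\neq\emptyset\quad\text{in }\calB.
\]
We claim that every subset $R$ of $\prod_j\At(p_j)$ has a code.
For every $\rho=(A_1,\ldots,A_k)\in R$ and every $j$, choose a compact interval $J_{\rho,j}\subseteq A_j$ of positive length.
We can do this so that all these intervals are pairwise disjoint.
Set
\[
J_\rho=\bigcup_jJ_{\rho,j},\qquad B_j=\bigcup_\rho J_{\rho,j}.
\]
Theorem \ref{partition theorem}(b) gives a partition $q$ whose atoms are the $J_\rho$ and the complement of their union.
This complement meets no $B_j$, and $J_\rho\cap B_j=J_{\rho,j}$.
Hence $q,B_1,\ldots,B_k$ code $R$.

We can therefore quantify over all binary and ternary relations between the atoms of given partitions.
In particular, the following conditions on partitions are definable:
\begin{enumerate}
\item[(i)]
$|p_1|=|p_2|$, expressed by the existence of a bijection $\At(p_1)\to\At(p_2)$;
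\item[(ii)]
$|p_1|+|p_2|=|p_3|$, expressed by the existence of injections of $\At(p_1)$ and $\At(p_2)$ into $\At(p_3)$ with complementary images;
\item[(iii)]
$|p_1|\,|p_2|=|p_3|$, expressed by the existence of a bijection from $\At(p_1)\times\At(p_2)$ to $\At(p_3)$.
\end{enumerate}
Thus $p\mapsto|p|$ interprets the positive integers with their addition and multiplication.
These in turn interpret $(\dbN,+,\cdot)$.
\end{proof}

\begin{lem}
\label{reduced in unreduced}
The structure $G(F)$ is interpretable in $\Sq(F)$.
\end{lem}
\begin{proof}
Let $\Sigma_r\subseteq\Sq(F)$ be the set of classes of nonzero sums of $r$ squares.
Then $\Sigma_1=\{1\}$, and $b\in\Sigma_{r+1}$ if and only if $s\sq b$ for some $s\in\Sigma_r$.
Hence each $\Sigma_r$ is definable.
By Pfister's theorem, every sum of squares in $F$ is a sum of $2^n$ squares \cite[Ch.\ XI, \S4]{La05}.
Thus $G(F)=\Sq(F)/\Sigma$ as a group, where $\Sigma=\Sigma_{2^n}$.
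By the Artin--Schreier theorem, $f\sq g$ holds in $G(F)$ if and only if $g\in\sum F^2+f\sum F^2$.
This means that $fs\sq gs'$ holds in $\Sq(F)$ for some $s,s'\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $n=0$, then $G(F)$ is finite.
If $n=1$, then every open and closed set of orderings has the form $H(f)$,
since $F$ has stability index $1$ \cite{Br}.
No ordering is isolated, by Theorem \ref{facts on varieties}(i).
Thus $G(F)$ is an atomless Boolean algebra, and its theory is decidable \cite{Ta}.

Let $n\geq2$, and let $M$ be either $G(F)$ or $\Sq(F)$.
By Theorem \ref{interpretation} and Lemma \ref{reduced in unreduced}, $M$ interprets $(\dbN,+,\cdot)$.
The last assertion now follows by the standard argument, which we recall.
Replace the parameters of the interpretation by variables $\bar z$.
Let $\theta(\bar z)$ say that the resulting formulas define a model of Robinson's finitely axiomatized arithmetic $\mathsf Q$.
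Write $\varphi^*(\bar z)$ for the translation of an arithmetical sentence $\varphi$.
If $\mathsf T$ is a theory with $M\models\mathsf T$, then
\[
\bigl\{\varphi\ \bigm|\ \mathsf T\vdash\forall\bar z\,(\theta(\bar z)\to\varphi^*(\bar z))\bigr\}
\]
is a deductively closed extension of $\mathsf Q$.
It is consistent, since it holds in $\dbN$.
Every such extension is undecidable \cite{TMR}, and therefore so is $\mathsf T$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The field $F=\dbR(x,y)$ has stability index $2$ \cite{Br}.
Each of the listed theories has $G(F)$ or $\Sq(F)$ as a model, so Theorem B applies.
\end{proof}

\section{Finitely many square classes}
\label{section on finite}
Write $f\perp g$ for $-f\sq g$.
In $\Sq(F)$ this means that $(f)\cup(g)=0$.
The \textbf{product} $M\times M'$ of two special groups is defined componentwise.
The \textbf{extension} $M[t]$ is the group $M\times\{1,t\}$, with the same element $-1$, and with the symmetric relation $\perp$
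which extends that of $M$ and satisfies
\[
f\perp gt\iff f=1,\qquad ft\perp gt\iff f=-g\qquad(f,g\in M).
\]
Let $\calE$ be the smallest class of structures which is closed under isomorphisms, products and extensions, and which contains
\[
\Sq(\dbC),\quad\Sq(\dbR),\quad\Sq(\dbF_3),\quad\Sq(\dbF_5),\quad\Sq(K)\ \text{ for }[K:\dbQ_2]<\infty.
\]

\begin{thm}
\label{elementary type}
Up to isomorphism, $\calE$ is the class of all $\Sq(F)$, where $F$ has characteristic $\neq2$ and finitely many square classes.
\end{thm}

Indeed, every member of $\calE$ is realized by a field, by Kula \cite{Ku}.
The converse is the case $\ell=2$ of \cite[Th.\ 1.3]{Ps}.
That theorem constructs the maximal pro-$2$ Galois group of $F$, with its cyclotomic character,
from procyclic groups and the groups of dyadic local fields, using free products and semidirect products with $\dbZ_2$.
These two operations correspond to products and extensions, respectively \cite{JW}.

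From now on we replace the group law by its graph.
Two structures are \textbf{$k$-equivalent} if they satisfy the same sentences of quantifier rank $\leq k$.
There are finitely many equivalence classes, and for finite structures $k$-equivalence can be decided by
the Ehrenfeucht--Fra\"\i ss\'e game with $k$ rounds.
The next lemma is an instance of the composition method of Feferman and Vaught \cite{FV}.

\begin{lem}
\label{games}
Let $k\geq1$.
\begin{enumerate}
\item[(a)]
Products and extensions preserve $k$-equivalence.
\item[(b)]
For every finite extension $K$ of $\dbQ_2$ there is an extension $K'$ of $\dbQ_2$ of degree $\leq2k$
such that $\Sq(K)$ and $\Sq(K')$ are $k$-equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
(a)\quad
In a product, play in the two factors separately.
In an extension, play in $M$ and copy the exponent of $t$.
Once these exponents are known, each atomic formula in $M[t]$ is either false or equivalent to an atomic formula in $M$.

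\medskip

(b)\quad
Let $d=[K:\dbQ_2]$.
Then $\Sq(K)$ is an $\dbF_2$-space of dimension $d+2$.
The relation $\perp$ is orthogonality for a nondegenerate symmetric bilinear form $\beta$, with $\beta(f,f)=\beta(f,-1)$.
There are three types: $d$ is odd; $d$ is even and $-1\neq1$; or $d$ is even and $-1=1$.
One has $\beta(-1,-1)\neq0$ exactly for the first type.
Each type occurs in every degree of the appropriate parity, and the type and the degree determine $\Sq(K)$ \cite[Ch.\ VI, \S2]{La05}.

It therefore suffices to show that two such spaces of the same type and of dimension $>2k$ are $k$-equivalent.
The second player maintains an isometry between the subspaces spanned by $-1$ and the elements chosen so far.
Before each move these subspaces have dimension $\leq k$.
An element of one of them is answered by its image.
Any other element is to be answered by an element outside the subspace, with prescribed $\beta$-products with the subspace.
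The solutions of these linear conditions form an affine space of dimension $>k$, so such an element exists.
Its product with itself is automatically correct.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\varphi$ be a sentence of quantifier rank $\leq k$, where $k\geq1$.
Start with the finite list consisting of $\Sq(\dbC)$, $\Sq(\dbR)$, $\Sq(\dbF_3)$, $\Sq(\dbF_5)$,
and the structures $\Sq(K)$ with $[K:\dbQ_2]\leq2k$.
If a product of two members of the list, or the extension of a member, is not $k$-equivalent to any member, add it to the list.
This process is effective, and it stops after finitely many steps.
By Lemma \ref{games}, every structure in $\calE$ is $k$-equivalent to a member of the final list.
In view of Theorem \ref{elementary type}, it remains only to evaluate $\varphi$ in these finitely many finite structures.
\end{proof}

\begin{rem}
\label{no reduction}
\rm
By Marshall's classification \cite[Ch.\ 4]{Ma96}, the finite reduced special groups are
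those obtained from $\Sq(\dbR)$ by products and extensions.
The argument above therefore shows that the theory of finite spaces of orderings is decidable.
By Theorem A, there is consequently no computable map $\varphi\mapsto\varphi'$ such that $\varphi$ holds in all spaces of orderings
exactly when $\varphi'$ holds in all finite ones.
Nor can one decide which of the sentences valid in all finite spaces remain valid in all spaces.
\end{rem}

\end{document}
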